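\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\card}{\operatorname{Card}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal approximation schemes and exact representations of semigroups using random grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
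\maketitle

\noindent AMS: 60H35, 65C30, 65C05, 65Y20

\begin{abstract}
Let $P_t$ be a semigroup and $Q_h$ a short time approximation whose local error is $O(h^{1+\alpha})$ at the price of $\beta$ derivatives. Alfonsi and Bally showed that any order of convergence can be reached by combining products of the $Q_h$ along random grids with $O(n)$ steps. The number of derivatives required by their theorem grows at least quadratically with the order. Under the same hypotheses, we obtain the error $O(n^{-\alpha k/\beta})$ for test functions with $k$ bounded derivatives, using grids with $n+O(\log n)$ steps. We prove that no linear combination of products of $O(n)$ operators does better in general, even for Markov operators. We then remove the bias: $P_Tf$ is exactly the expectation of a combination of a bounded number of random grids. With $m\beta$ derivatives, this combination can have a finite $p$-th moment, and its number of steps a finite $q$-th moment, whenever $q<\alpha mp/(p-1)$. This range is also optimal. For Markov schemes that depend smoothly on their noise, we deduce unbiased Monte Carlo estimators with finite variance and finite expected cost. In particular, Euler steps alone give the complexity $O(\varepsilon^{-2})$ for multidimensional diffusions, without ellipticity.
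\end{abstract}

\section{Introduction}

This paper determines how accurately a semigroup $(P_t,t\ge0)$ can be computed by running a given elementary scheme on random time grids. We begin with the diffusion
\begin{equation}\label{sde}
dX_t=v(X_t)\,dt+\sigma(X_t)\,dW_t
\end{equation}
in $\R^d$, with smooth coefficients. Let $P_tf(x)=\E f(X_t(x))$, and let $Q_hf(x)=\E f(x+v(x)h+\sigma(x)W_h)$ be one Euler step. For $h=T/N$,
\begin{equation}\label{first}
Q_{h/2}^{2N}-Q_h^N=\sum_{i=0}^{N-1}Q_{h/2}^{2i}\,\big(Q_{h/2}^2-Q_h\big)\,Q_h^{N-1-i}.
\end{equation}
Summing over $N=1,2,4,\dots$ gives $P_T-Q_T$ exactly. Each term contains a single local difference $Q_{h/2}^2-Q_h$, which is of order $h^2$. One may therefore draw $N$ and $i$ at random and compute one term only.

Two problems remain. The first is that the term drawn may need a very long grid. We expand it again, so that long grids occur only in terms with $m$ local differences, which are very small. The second is that a local difference sampled with a common Brownian path is of order $h$ rather than $h^2$. Since each term contains at most $m$ local differences, we can afford to sample each of them more carefully. For the Euler scheme it is enough to average over the signs of two Brownian increments.

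The expansion works in the abstract framework of Alfonsi and Bally~\cite{AB}. Let $F$ be a vector space with seminorms $\|\cdot\|_k\le\|\cdot\|_{k+1}$, $k\in\N$, and let $(P_t)$ be a semigroup of linear operators on $F$. Fix $T>0$, $\alpha>0$ and $\beta\in\N^*$. We are given linear operators $Q_h$ on $F$, for $h\in\cH=\{T/N:N\in\N^*\}$. We assume that for every $k$ there are constants $C_k$ and $K_k\ge1$ such that, for all $f\in F$ and $h\in\cH$,
\begin{gather}
\|(P_h-Q_h)f\|_k\le C_k\,h^{1+\alpha}\|f\|_{k+\beta},\tag{$H_1$}\label{H1}\\
\|P_tf\|_k\le K_k\|f\|_k\quad(t\le T),\qquad \|Q_h^if\|_k\le K_k\|f\|_k\quad(ih\le T).\tag{$H_2$}\label{H2}
\end{gather}
These are the hypotheses of~\cite{AB} for the step $T/n$, the constants being independent of $n$. Theorem~3.10 of~\cite{AB} gives, for every $\nu$, a combination of grids with at most $C_\nu n$ steps whose error is $O(n^{-\nu}\|f\|_{k(0,\nu)})$. The index $k(0,\nu)$ is defined recursively, and for $\alpha=1$ it is at least $\beta\nu^2/12$ (Remark~\ref{compare}). We prove the following under \eqref{H1} and \eqref{H2} alone, for every $m\in\N^*$.
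\begin{itemize}
\item Grids with $n+O(\log n)$ steps give the error $O(n^{-\alpha m}\|f\|_{m\beta})$. On $C_b^\infty(\R^d)$ they give $O(n^{-\alpha k/\beta}\|f\|_{k,\infty})$ for every $k$ (Theorem~\ref{main}).
\item We have $P_Tf=\E[\cY f]$, where $\cY$ combines fewer than $2^{m+1}$ random grids. If $p>1$ and $q<\alpha mp/(p-1)$, one can arrange that $\cY f$ is bounded in $L^p$ by $C\|f\|_{m\beta}$ and that the number of steps has a finite $q$-th moment (Theorem~\ref{exact}).
\item Neither the exponent $\alpha k/\beta$ nor the range $q<\alpha mp/(p-1)$ can be improved, whatever the steps and the coefficients (Theorem~\ref{lower}).
\end{itemize}
We then sample the operators themselves. For every scheme that is smooth in the sense of Definition~\ref{smooth}, Theorem~\ref{MC} gives an unbiased estimator of $P_Tf(x)$ whose value and cost have finite moments up to any prescribed order. The Monte Carlo cost of a root mean square error $\varepsilon$ is thus $O(\varepsilon^{-2})$. In~\cite{AB} it is $O(\varepsilon^{-2-1/\nu})$, and the variance is controlled for the Euler scheme.

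Let us compare these results with earlier work. Random grids have been applied to the Cox--Ingersoll--Ross and log-Heston processes by Alfonsi and Lombardo~\cite{AL1,AL2}. In~\cite{AL2}, an estimate with $m\beta$ derivatives is proved for $m\le2$ and stated for all $m$ with a reference to~\cite{AB}, whose theorem provides the larger index $k(0,\nu)$. The linear count is therefore not a new guess. We prove it for a different scheme and show that it is optimal. Rey~\cite{Rey} obtains any order for bounded measurable $f$, with the scheme of~\cite{AB}, under additional regularization hypotheses of H\"ormander type. We make no such hypothesis and do not treat irregular $f$. Extrapolation methods~\cite{Pages,OTV} also reach any order, but they use an expansion of the error, which \eqref{H1} does not provide.

With the Euler scheme, the multilevel method of Giles~\cite{Giles} costs $O(\varepsilon^{-2}\log^2\varepsilon)$, and Lemaire and Pag\`es~\cite{LP} remove one logarithm. The cost $O(\varepsilon^{-2})$ is reached by the antithetic method of Giles and Szpruch~\cite{GS}, which uses a truncated Milstein scheme, and by its Ninomiya--Victoir version~\cite{AJC}. Randomizing the level, as in McLeish~\cite{McL} and Rhee and Glynn~\cite{RG}, then removes the bias; see for instance~\cite{BLL}. So unbiased estimators with finite variance and finite expected cost are already known for smooth diffusions, and they need fewer derivatives than ours. They rely on the strong error of a particular scheme. Moreover, if level $l$ costs $2^l$ and has a second moment of exact order $4^{-l}$, then the estimator and its cost cannot both be square integrable. Our construction uses only the weak local error and has no such restriction. Other unbiased estimators come from the parametrix method or from automatic differentiation~\cite{BK,AK,HTT}, for nondegenerate diffusions. See also~\cite{BJL} for exact sampling.

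Several ingredients are borrowed. Random local refinements and their alternating sums come from~\cite{AB}, and the randomization of an infinite series from~\cite{McL,RG}. Lemma~\ref{taylor} is a Taylor formula for finite differences, related to the anchored decompositions of~\cite{KSWW}. Antithetic variables are used for similar purposes in~\cite{GS,HTT}, and unbiased quadratures that are exact on polynomials go back at least to Haber~\cite{Haber}.

Section~\ref{sec2} establishes the exact expansion. Section~\ref{sec3} derives the approximation schemes from it and proves their optimality. Section~\ref{sec4} constructs the Monte Carlo estimators, with the help of two lemmas proved in the appendix.

\section{The basic expansion}\label{sec2}

We denote by $C_b^\infty(\R^d)$ the space of smooth real functions that are bounded together with all their derivatives. On this space we always use the norms
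\[
\|f\|_{k,\infty}=\sum_{|\mu|\le k}\sup_x|\partial^\mu f(x)|.
\]

\begin{example}\label{euler}
Suppose that the entries of $v$ and $\sigma$ in \eqref{sde} belong to $C_b^\infty(\R^d)$. Then the Euler scheme satisfies \eqref{H1} and \eqref{H2} on $C_b^\infty(\R^d)$, with $\alpha=1$ and $\beta=4$; see~\cite[Section~2]{AB}.
\end{example}

We call the scheme \emph{uniformly stable} if the bound in \eqref{H2} holds for all products $Q_{\delta_1}\cdots Q_{\delta_N}$ with $\sum\delta_i\le T$. This is the usual situation (Lemma~\ref{transfer}), but we do not assume it.

Fix $m\in\N^*$. Set $\kappa=1$ if the scheme is uniformly stable, and $\kappa=\max_{k\le m\beta}K_k^2$ otherwise. Choose an integer $b\ge2$ and $\gamma\in(0,\alpha]$ such that
\begin{equation}\label{base}
\kappa\le b^{\alpha-\gamma}.
\end{equation}
In the uniformly stable case we can take $b=2$ and $\gamma=\alpha$. In general, any $\gamma<\alpha$ is allowed if $b$ is large enough. Unless otherwise stated, the constants $C$ depend only on $m,\gamma,T,\alpha,\beta$ and the constants in the hypotheses (and on $d$, for functions on $\R^d$).

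For $n\in\N^*$ and $l\in\N$, let $h_l=T/(nb^l)$. A \emph{cell} of level $l$ is an interval $I=[ih_l,(i+1)h_l)\subset[0,T)$, $i\in\N$. We write $\ell(I)=l$ and $|I|=h_l$. The \emph{ancestors} of a cell are the cells that strictly contain it. Two cells are either nested or disjoint. We order the cells by increasing level, and from left to right within a level. This order is denoted by $\prec$. The ancestors of a cell precede it.

A \emph{refinement} is a finite set $U$ of cells that contains the ancestors of its elements. It defines a grid $\Pi(U)$: start from the $n$ cells of level $0$, and split every cell of $U$ into $b$ equal parts. This grid has $n+(b-1)\card U$ steps. If their lengths are $\delta_1,\dots,\delta_N$ from left to right, we put
\[
Q(U)=Q_{\delta_1}\cdots Q_{\delta_N}.
\]
For a set $S$ of steps of $\Pi(U)$, define
\begin{equation}\label{diff}
\partial_SQ(U)=\sum_{\Lambda\subset S}(-1)^{\card(S\setminus\Lambda)}Q(U\cup\Lambda).
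\end{equation}
By multilinearity, $\partial_SQ(U)$ is the product $Q(U)$ in which the factor $Q_{|I|}$ of each $I\in S$ is replaced by $D_{|I|}$, where
\[
D_h=Q_{h/b}^{\,b}-Q_h.
\]

Let $\cS_j$ be the family of all sets of $j$ pairwise disjoint cells. For $S\in\cS_j$, let $A(S)$ be the set of ancestors of the cells of $S$. For $j\ge1$, let
\[
B(S)=A(S)\cup\{J:J\prec\min S\}.
\]
Both sets are refinements, and the cells of $S$ are steps of both grids. We define
\[
\Gamma_S=\partial_SQ(A(S)),\qquad \Gamma_S^*=\partial_SQ(B(S)),\qquad w(S)=\sum_{I\in S}\ell(I).
\]
In particular $\Gamma_\varnothing=Q_{h_0}^n$. The operator $\Gamma_S$ uses the coarsest possible grid. The operator $\Gamma_S^*$ uses a grid that is everywhere at least as fine as the largest cell of $S$. Note that $\card A(S)\le w(S)$.

\begin{lemma}\label{taylor}
Let $\cS_j^L$ consist of the sets in $\cS_j$ whose cells have level at most $L$. For all $i\ge1$ and $L\ge0$,
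\[
Q_{h_{L+1}}^{T/h_{L+1}}=\sum_{j=0}^{i-1}\sum_{S\in\cS_j^L}\Gamma_S+\sum_{S\in\cS_i^L}\Gamma_S^*.
\]
\end{lemma}

\begin{proof}
In this proof all cells have level at most $L$. We let $B(\varnothing)$ be the set of all these cells, and we agree that every cell precedes $\min\varnothing$. Put $R_j=\sum_{S\in\cS_j^L}\Gamma_S^*$, so that $R_0$ is the left-hand side. It suffices to prove that
\begin{equation}\label{rec}
R_j=\sum_{S\in\cS_j^L}\Gamma_S+R_{j+1}.
\end{equation}
Fix $S\in\cS_j^L$. We pass from $A(S)$ to $B(S)$ by adding the cells $J\prec\min S$, $J\notin A(S)$, in increasing order. Just before $J$ is added, the refinement is $U_J=A(S)\cup\{J':J'\prec J\}$.

A cell $J\prec\min S$ cannot be contained in a cell of $S$. Hence $J\notin A(S)$ if and only if $J$ is disjoint from all the cells of $S$. In that case $S'=S\cup\{J\}$ belongs to $\cS_{j+1}^L$, its minimum is $J$, and $B(S')=U_J$. By \eqref{diff},
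\[
\partial_SQ(U_J\cup\{J\})-\partial_SQ(U_J)=\partial_{S'}Q(U_J)=\Gamma_{S'}^*.
\]
Summing over $J$ shows that $\Gamma_S^*-\Gamma_S$ is the sum of the $\Gamma_{S'}^*$ over all $S'\in\cS_{j+1}^L$ with $S'\setminus\{\min S'\}=S$. Summing over $S$ gives \eqref{rec}.
\end{proof}

We now estimate the terms. Put $e(I)=\kappa^{\ell(I)}|I|^{1+\alpha}$. By \eqref{base},
\begin{equation}\label{level}
\sum_{I:\,\ell(I)=l}e(I)=T\kappa^lh_l^\alpha\le T^{1+\alpha}n^{-\alpha}b^{-\gamma l},
\qquad\text{so}\qquad \sum_Ie(I)\le Cn^{-\alpha}.
\end{equation}

\begin{lemma}\label{size}
For $1\le j\le m$ and $S\in\cS_j$,
\[
\|\Gamma_Sf\|_0+\|\Gamma_S^*f\|_0\le C\|f\|_{j\beta}\prod_{I\in S}e(I).
\]
\end{lemma}

\begin{proof}
For $N\delta\le T$, the identity $Q_\delta^N-P_{N\delta}=\sum_{i<N}Q_\delta^i(Q_\delta-P_\delta)P_{(N-1-i)\delta}$ and the hypotheses give
\begin{equation}\label{duhamel}
\|(Q_\delta^N-P_{N\delta})f\|_k\le K_kC_kK_{k+\beta}\,N\delta^{1+\alpha}\|f\|_{k+\beta}.
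\end{equation}
Take $\delta=h/b$ and $N=b$, and use \eqref{H1} again. We get
\begin{equation}\label{D}
\|D_hf\|_k\le Ch^{1+\alpha}\|f\|_{k+\beta},
\end{equation}
with a constant that depends on $k$ but not on $b$.

Each of $\Gamma_S$ and $\Gamma_S^*$ is a product of $j$ factors $D_{|I|}$ and of $j+1$ blocks, each block being a product of operators $Q_\delta$. In the uniformly stable case each block is bounded for every seminorm, and the lemma follows from \eqref{D}.

In the general case, call a maximal sequence of consecutive equal steps a \emph{run}. The grids of the refinements $\varnothing$ and $\{J:J\prec\min S\}$ have at most two runs. Splitting one step creates at most two more runs, and removing a step of $S$ creates at most one more. So the blocks consist in total of at most $2+2w(S)+j$ powers $Q_\delta^i$. By \eqref{H2}, each power contributes a factor at most $\sqrt\kappa$. Their total contribution is at most $C\kappa^{w(S)}$.
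\end{proof}

From now on, series and expectations of elements of $F$ are taken in the Banach space obtained from $(F,\|\cdot\|_0)$ by quotient and completion.

\begin{proposition}\label{expansion}
For $1\le i\le m$ and $f\in F$,
\begin{equation}\label{exp}
P_Tf=Q_{h_0}^nf+\sum_{j=1}^{i-1}\sum_{S\in\cS_j}\Gamma_Sf+\sum_{S\in\cS_i}\Gamma_S^*f.
\end{equation}
The series converge absolutely, and for $1\le j\le m$,
\begin{equation}\label{abs}
\sum_{S\in\cS_j}\big(\|\Gamma_Sf\|_0+\|\Gamma_S^*f\|_0\big)\le Cn^{-\alpha j}\|f\|_{j\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{size} and \eqref{level} give \eqref{abs}. Now let $L\to\infty$ in Lemma~\ref{taylor}. By \eqref{duhamel}, the left-hand side applied to $f$ tends to $P_Tf$.
\end{proof}

\section{Optimal approximations of semigroups}\label{sec3}

\subsection{Grids with a prescribed number of steps}

To obtain short grids, we discard the last series in \eqref{exp} and the sets $S$ whose cells are too deep. Put
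\begin{equation}\label{hatP}
M=\frac\alpha\gamma(m-1)\log_bn,\qquad
\hat P_T^{m,n}=Q_{h_0}^n+\sum_{j=1}^{m-1}\ \sum_{S\in\cS_j,\ w(S)<M}\Gamma_S.
\end{equation}

\begin{theorem}\label{main}
Assume \eqref{H1} and \eqref{H2}. The operator $\hat P_T^{m,n}$ is a finite linear combination of products along grids with at most $n+(b-1)(M+m-1)$ steps, and
\begin{equation}\label{err}
\|(P_T-\hat P_T^{m,n})f\|_0\le Cn^{-\alpha m}\|f\|_{m\beta}.
\end{equation}
If $F=C_b^\infty(\R^d)$, then for every integer $k$ with $(m-1)\beta\le k\le m\beta$,
\begin{equation}\label{errk}
\|(P_T-\hat P_T^{m,n})f\|_\infty\le Cn^{-\alpha k/\beta}\|f\|_{k,\infty}.
\end{equation}
\end{theorem}

For a uniformly stable scheme, the choice $b=2$, $\gamma=\alpha$ gives grids with at most $n+(m-1)(1+\log_2n)$ steps.

\begin{proof}
The refinements used by $\Gamma_S$ have at most $w(S)+\card S$ elements. This gives the number of steps.

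Let $1\le j<m$. There are at most $(w+1)^{j-1}$ sequences of $j$ levels with sum $w$. Lemma~\ref{size} and \eqref{level} therefore give
\begin{align}
\sum_{S\in\cS_j,\ w(S)\ge M}\|\Gamma_Sf\|_0
&\le Cn^{-\alpha j}\|f\|_{j\beta}\sum_{w\ge M}(w+1)^{j-1}b^{-\gamma w}\notag\\
&\le Cn^{-\alpha j}(M+2)^{j-1}b^{-\gamma M}\|f\|_{j\beta}\notag\\
&\le Cn^{-\alpha m}\|f\|_{j\beta}.\label{deep}
\end{align}
In the last line we used $b^{-\gamma M}=n^{-\alpha(m-1)}$ and $(M+2)n^{-\alpha}\le C$. Together with Proposition~\ref{expansion} for $i=m$, this proves \eqref{err}.

We claim that the same operator also satisfies
\begin{equation}\label{errlow}
\|(P_T-\hat P_T^{m,n})f\|_0\le Cn^{-\alpha(m-1)}\|f\|_{(m-1)\beta}.
\end{equation}
For $m=1$ this follows from \eqref{H2}. For $m\ge2$, subtract \eqref{hatP} from \eqref{exp} with $i=m-1$. The remaining terms with $\card S=m-1$ are bounded by \eqref{abs}, and the others by \eqref{deep}.

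Finally, let $F=C_b^\infty(\R^d)$. Choose a smooth compactly supported kernel with integral $1$ whose moments of orders $1,\dots,m\beta$ vanish. Let $f_\delta$ be the mollification of $f$ by this kernel at scale $\delta\le1$. Taylor's formula and differentiation of the kernel give
\[
\|f-f_\delta\|_{(m-1)\beta,\infty}\le C\delta^{k-(m-1)\beta}\|f\|_{k,\infty},\qquad
\|f_\delta\|_{m\beta,\infty}\le C\delta^{k-m\beta}\|f\|_{k,\infty}.
\]
Apply \eqref{errlow} to $f-f_\delta$ and \eqref{err} to $f_\delta$, with $\delta=n^{-\alpha/\beta}$. This gives \eqref{errk}.
\end{proof}

\begin{remark}\label{compare}
The order $\nu$ is reached with $\beta\lceil\nu/\alpha\rceil$ derivatives. For $\alpha=1$, the recursion of~\cite[Lemma~2.4]{AB} gives $k(0,\nu)\ge i\beta\lceil(\nu+2-i)/3\rceil$ for $1\le i<\nu$. The choice $i=\lceil\nu/2\rceil$ shows that $k(0,\nu)\ge\beta\nu^2/12$. For $m=2$, $b=n$ and $\gamma=\alpha$, formula \eqref{hatP} is the scheme of order $2\alpha$ obtained by the method of~\cite{AB}.
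\end{remark}

\begin{remark}
The constants $K_k$ need not be known. Take $\gamma=\alpha/2$ and $b=2+\lfloor\log n\rfloor$. Then \eqref{base} holds for large $n$, and the constant in \eqref{err} does not depend on $b$. The grids have $n+O(\log^2n)$ steps and depend only on $n$ and $m$.
\end{remark}

\subsection{Exact representation by random grids}\label{secexact}

We now keep all the terms of \eqref{exp} and draw the cells at random. Fix $\theta>0$. Let $I_1,\dots,I_m$ be independent cells with law
\[
\varpi(I)=(1-b^{-\theta})\,b^{-\theta\ell(I)}\,|I|/T.
\]
Thus the level is geometric and, given the level, the position is uniform. Put $S_j=\{I_1,\dots,I_j\}$ and
\[
\mathsf w_j=\frac{\ind_{\{I_1,\dots,I_j\text{ are pairwise disjoint}\}}}{j!\,\varpi(I_1)\cdots\varpi(I_j)}.
\]
With the convention that a term of weight zero is omitted, define
\begin{equation}\label{Y}
\cY=Q_{h_0}^n+\sum_{j=1}^{m-1}\mathsf w_j\Gamma_{S_j}+\mathsf w_m\Gamma_{S_m}^*.
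\end{equation}
By \eqref{diff}, $\cY$ combines at most $2^{m+1}-1$ grids. Let $\cN$ be the largest number of steps among them.

\begin{theorem}\label{exact}
Assume \eqref{H1} and \eqref{H2}. Then $\E[\cY f]=P_Tf$ for every $f\in F$. If $p\ge1$, $\theta(p-1)<\gamma p$ and $0<q<\theta m$, then
\[
\big(\E\|\cY f-Q_{h_0}^nf\|_0^p\big)^{1/p}\le Cn^{-\alpha}\|f\|_{m\beta},\qquad \E[\cN^q]\le Cn^q,
\]
where $C$ also depends on $b,\theta,p,q$. For $p>1$, the parameters $b,\gamma,\theta$ can be chosen so that these conditions hold whenever
\begin{equation}\label{range}
0<q<\alpha m\,\frac p{p-1}.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{base}, $e(I)/\varpi(I)\le Cn^{-\alpha}b^{(\theta-\gamma)\ell(I)}$. Hence
\begin{equation}\label{weights}
\E\Big[\Big(\mathsf w_j\prod_{i=1}^je(I_i)\Big)^p\Big]
\le C\Big(n^{-\alpha p}\sum_{l\ge0}b^{(\theta(p-1)-\gamma p)l}\Big)^j\le Cn^{-\alpha pj}.
\end{equation}
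With Lemma~\ref{size}, this proves the first estimate. The case $p=1$ is always allowed, so $\cY f$ is integrable. Each $S\in\cS_j$ arises from $j!$ ordered sequences of cells. Therefore $\E[\mathsf w_j\Gamma_{S_j}f]=\sum_{S\in\cS_j}\Gamma_Sf$, and likewise for $\Gamma^*$. Proposition~\ref{expansion} gives $\E[\cY f]=P_Tf$.

Let $\ell_*=\min_i\ell(I_i)$. The cells that precede $\min S_m$ have level at most $\ell_*$, so
\[
\cN\le nb^{\ell_*+1}+(b-1)\sum_{i=1}^m\big(1+\ell(I_i)\big).
\]
The levels have moments of every order, and $\Px(\ell_*\ge l)=b^{-\theta ml}$. This proves the second estimate.

Under \eqref{range}, choose $\gamma<\alpha$ with $q/m<\gamma p/(p-1)$. Then choose $\theta$ between these two numbers, and $b$ satisfying \eqref{base}.
\end{proof}

The same random cells represent the scheme of Theorem~\ref{main}:
\begin{equation}\label{trunc}
\hat P_T^{m,n}=Q_{h_0}^n+\sum_{j=1}^{m-1}\E\big[\ind_{\{w(S_j)<M\}}\,\mathsf w_j\Gamma_{S_j}\big].
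\end{equation}
For $\alpha=1$, the order $10$ thus requires $10$ terms. The construction of~\cite[Section~5.1]{AB} uses $29135$ trees for this order.

\subsection{Optimality}

The lower bound applies to a much wider class of methods than the ones above. By a \emph{random scheme} we mean a random finite linear combination $\cY$ of products $Q_{\delta_1}\cdots Q_{\delta_r}$. The coefficients are arbitrary. So are the steps $\delta_i\in(0,T]$, which need not sum to $T$. We denote by $\cN$ the largest number of factors in these products. We only require that $\cN$ and the values $\cY f(x)$ be measurable.

\begin{theorem}\label{lower}
Let $\alpha>0$, $\beta\in\N^*$, $d\ge1$ and $T>0$. There are a Markov semigroup $(P_t)$ and uniformly stable Markov operators $Q_h$, $0<h\le T$, on $C_b^\infty(\R^d)$ that satisfy \eqref{H1} and \eqref{H2} and have the following property. For every $k\in\N^*$ there is $c>0$ such that, if $1<p<\infty$ and a random scheme satisfies
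\[
|\E[\cY f(x)]-P_Tf(x)|\le\varepsilon\|f\|_{k,\infty},\qquad
\|\cY f(x)\|_{L^p}\le V\|f\|_{k,\infty}
\]
for all $f$ and $x$, with $\varepsilon,V<\infty$, then
\begin{equation}\label{lb}
\varepsilon+V\,\Px(\cN>N)^{1-1/p}\ge cN^{-\alpha k/\beta}\qquad\text{for every }N\ge1.
\end{equation}
\end{theorem}

If $\cN\le N$, then $\varepsilon\ge cN^{-\alpha k/\beta}$. So the rate in Theorem~\ref{main} is optimal for every $k$. If $\varepsilon=0$ and $k=m\beta$, then $\Px(\cN>N)\ge c'N^{-\alpha mp/(p-1)}$ with $c'>0$. So $\E[\cN^q]=\infty$ for every $q\ge\alpha mp/(p-1)$, and the range \eqref{range} is optimal.

The idea of the proof is that a short grid must spend a fixed part of its time in long steps. We make the long steps shift a family of oscillating functions by amounts that no linear combination can cancel.

\begin{proof}
We take $d=1$. For $d>1$, let the operators act on the first coordinate.

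\textbf{Step 1. A family of Markov operators.}
Consider the countable set of triples $a=(N_a,u_a,y_a)$ with $N_a\in\N^*$ and $(u_a,y_a)\in\frac{\pi}{N_aT}\Z^2$. Let $a\mapsto x_a$ be a bijection from this set onto $8\pi\Z$, and put
\[
\lambda_a=\Big\lceil\big(N_a^\alpha(1+|y_a|)\big)^{1/\beta}\Big\rceil.
\]
Choose nonnegative smooth compactly supported functions $\chi$ and $\rho$ such that
\begin{itemize}
\item $\chi=1$ on $[-2\pi,2\pi]$ and $\sum_{j\in\Z}\chi(x+8\pi j)=1$;
\item $\rho$ is supported in $(-2\pi,2\pi)$ and $\sum_{j\in\Z}\rho(x+2\pi j)=1$.
\end{itemize}
Define
\[
\mathsf K_af(x)=\frac1{\lambda_a}\sum_{j\in\Z}\rho\Big(x+\frac{2\pi j}{\lambda_a}-x_a\Big)f\Big(x+\frac{2\pi j}{\lambda_a}\Big).
\]
The weights in this formula are nonnegative and sum to $1$, and at most $2\lambda_a$ of them are nonzero. Hence $\|\mathsf K_af\|_{k,\infty}\le C\|f\|_{k,\infty}$, uniformly in $a$. The function $\mathsf K_af$ has period $2\pi/\lambda_a$. If $f$ coincides on $[x_a-2\pi,x_a+2\pi]$ with a function $g$ of period $2\pi/\lambda_a$, then $\mathsf K_af=g$.

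For any family $\varphi=(\varphi_a)$ of real numbers, put
\[
R(\varphi)f(x)=\sum_a\chi(x-x_a)\,\mathsf K_af(x+\varphi_a/\lambda_a).
\]
This is a Markov operator, and $\|R(\varphi)f\|_{k,\infty}\le C\|f\|_{k,\infty}$ uniformly in $\varphi$. On $[x_a-2\pi,x_a+2\pi]$ only the term of index $a$ is present. It follows that $\mathsf K_aR(\varphi')f=\mathsf K_af(\cdot+\varphi_a'/\lambda_a)$, and therefore
\begin{equation}\label{group}
R(\varphi)R(\varphi')=R(\varphi+\varphi').
\end{equation}
If a smooth real function $g$ has period $2\pi/\lambda$, each of its derivatives vanishes in every period. So $\|g^{(j)}\|_\infty\le(2\pi/\lambda)\|g^{(j+1)}\|_\infty$ for $j\ge1$. Using the mean value theorem once and this inequality $\beta-1$ times, we get
\begin{equation}\label{lip}
\|(R(\varphi)-R(\varphi'))f\|_{k,\infty}\le C\sup_a\frac{|\varphi_a-\varphi_a'|}{\lambda_a^\beta}\,\|f\|_{k+\beta,\infty}.
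\end{equation}

\textbf{Step 2. The semigroup and the scheme.}
Let $P_0$ be the identity, and for $t,h>0$ put
\[
P_t=R\big((u_at)_a\big),\qquad Q_h=R\big((u_ah+y_ah\,\ind_{\{h\ge T/(2N_a)\}})_a\big).
\]
The semigroup property, \eqref{H2} and uniform stability follow from \eqref{group}. Hypothesis \eqref{H1} follows from \eqref{lip}, because
\[
\frac{|y_a|h}{\lambda_a^\beta}\,\ind_{\{h\ge T/(2N_a)\}}\le\frac h{N_a^\alpha}\,\ind_{\{h\ge T/(2N_a)\}}\le(2/T)^\alpha h^{1+\alpha}.
\]

\textbf{Step 3. A functional that vanishes on short products.}
Fix $N$, and consider only the indices with $N_a=N$. Extend all operators linearly to complex functions, and put $f_a(x)=e^{\ii\lambda_ax}$. Since $x_a\in2\pi\Z$, we have $P_Tf_a(x_a)=e^{\ii u_aT}$ and
\[
Q_{\delta_1}\cdots Q_{\delta_r}f_a(x_a)=e^{\ii(u_a\tau+y_as)},\qquad
\tau=\sum_j\delta_j,\quad s=\sum_j\delta_j\ind_{\{\delta_j\ge T/(2N)\}}.
\]
If $r\le N$, then $(\tau,s)\in[0,NT]^2$ and $\tau-s\le T/2$.

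Choose a smooth function $\Phi$, independent of $N$, supported in $(\frac{3T}4,\frac{5T}4)\times(-\frac T4,\frac T4)$ and such that $\Phi(T,0)=1$. It vanishes when $\tau-s\le T/2$. Its Fourier series on the square $(-\frac{NT}2,\frac{3NT}2)^2$ is
\[
\Phi(\tau,s)=\sum_{a:\,N_a=N}c_ae^{\ii(u_a\tau+y_as)},\qquad c_a=\frac{\hat\Phi(u_a,y_a)}{(2NT)^2}.
\]
The Fourier transform $\hat\Phi$ decays faster than any power, and a unit square contains $O(N^2)$ points $(u_a,y_a)$. Consequently
\begin{equation}\label{coef}
\sum_{a:\,N_a=N}|c_a|\,\|f_a\|_{k,\infty}\le CN^{\alpha k/\beta}\sum_{a:\,N_a=N}|c_a|(1+|y_a|)^{k/\beta}\le CN^{\alpha k/\beta}.
\end{equation}

Let $Z=\sum_{a:\,N_a=N}c_a\,\cY f_a(x_a)$. Each product in $\cY$ with at most $N$ factors contributes a multiple of $\Phi(\tau,s)=0$. So $Z=0$ on $\{\cN\le N\}$. On the other hand, $\sum_{a:\,N_a=N}c_aP_Tf_a(x_a)=\Phi(T,0)=1$. By \eqref{coef} and the assumptions on $\cY$,
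\[
|\E Z-1|\le C\varepsilon N^{\alpha k/\beta},\qquad \|Z\|_{L^p}\le CVN^{\alpha k/\beta}.
\]
H\"older's inequality gives $|\E Z|\le\|Z\|_{L^p}\Px(\cN>N)^{1-1/p}$, and \eqref{lb} follows.
\end{proof}

\begin{remark}
The theorem shows that nothing better follows from \eqref{H1} and \eqref{H2}. A particular diffusion may allow better rates. The semigroup constructed in the proof is not continuous at $t=0$, which the hypotheses do not require.
\end{remark}

\section{Probabilistic representation for Markov schemes}\label{sec4}

In \eqref{Y} the grids are random, but the operators $Q_h$ are still expectations. We now replace them by samples. Throughout this section $F=C_b^\infty(\R^d)$, and constants may also depend on the scheme and on $\theta,p,q$.

\subsection{Sampling the local differences}

\begin{definition}\label{smooth}
A scheme is \emph{smooth} if
\[
Q_hf(x)=\E f\big(x+G_h(\zeta,\sqrt h\,\xi,x)\big),
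\]
with the following properties. The random variable $\zeta$ takes finitely many values. The random vector $\xi\in\R^r$ is independent of $\zeta$, centered, and satisfies $\E e^{c|\xi|}<\infty$ for all $c$. The maps $G_h(\zeta,w,x)$ are smooth in $(w,x)$. For all multi-indices $\mu,\mu'$ there is $C$, independent of $h,\zeta,w,x$, such that
\[
|\partial_x^\mu G_h(\zeta,0,x)|\le Ch,\qquad|\partial_w^{\mu'}\partial_x^\mu G_h(\zeta,w,x)|\le Ce^{C|w|}.
\]
\end{definition}

The Euler scheme of Example~\ref{euler} is smooth, with $G_h=v(x)h+\sigma(x)w$. So is the Ninomiya--Victoir scheme~\cite{NV} for vector fields with entries in $C_b^\infty$; there $\zeta$ selects the order of the flows, and the bounds follow from Gronwall's lemma.

Smooth schemes are uniformly stable by Lemma~\ref{transfer}. We therefore take $b=2$ and $\gamma=\alpha$, and we put
\[
\bar\beta=\max\big(\beta,\lceil2\alpha+2\rceil\big).
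\]
Thus $\bar\beta=\beta$ when $(\alpha,\beta)=(1,4)$ or $(2,6)$. The next lemma gives a sample of $D_h$ that is as small as $D_h$ itself.

\begin{lemma}\label{local}
Consider a smooth scheme satisfying \eqref{H1} and \eqref{H2}. There are an integer $R$ and, for each $h\in\cH$, a random operator
\[
\tilde D_hf(x)=\sum_{i=1}^Rc_i\,f(\phi_i(x))
\]
with the following properties. The $c_i$ are random coefficients. Each $\phi_i$ is the composition of one or two maps $x\mapsto x+G_\delta(\zeta,w,x)$, with $\delta\in\{h,h/2\}$ and possibly random $w$. We have $\E[\tilde D_hf(x)]=D_hf(x)$ and, for all $k$ and $f$,
\begin{equation}\label{pathwise}
\|\tilde D_hf\|_{k,\infty}\le\Xi_k\,h^{1+\alpha}\|f\|_{k+\bar\beta,\infty}.
\end{equation}
Here $\Xi_k$ is a random variable, the same for all $f$, whose moments are bounded uniformly in $h$.
\end{lemma}

\begin{proof}
Let $s=\lceil2\alpha+2\rceil$. Choose finitely many points $z_i\in\R^r$ and polynomials $L_i$ such that $\psi=\sum_i\psi(z_i)L_i$ for every polynomial $\psi$ of degree less than $s$. For any function $\psi$, put
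\[
\mathsf J\psi=\psi(\xi)+\sum_i\big(\E[L_i(\xi)]-L_i(\xi)\big)\psi(z_i).
\]
Then $\E[\mathsf J\psi]=\E[\psi(\xi)]$ whenever $\psi(\xi)$ is integrable. If $\psi$ is a polynomial of degree less than $s$, then $\mathsf J\psi=\E[\psi(\xi)]$ for every value of $\xi$.

Let $H(w,x)=\E f(x+G_h(\zeta,w,x))$, which is a finite sum over the values of $\zeta$. Define
\[
\tilde Q_hf(x)=\mathsf J\big[z\mapsto H(\sqrt h\,z,x)\big],
\]
so that $\E[\tilde Q_hf(x)]=Q_hf(x)$. The chain rule gives
\[
|\partial_w^{\mu'}\partial_x^\mu H(w,x)|\le Ce^{C|w|}\|f\|_{|\mu|+|\mu'|,\infty}.
\]
By Taylor's formula, $z\mapsto\partial_x^\mu H(\sqrt h\,z,x)$ is the sum of a polynomial of degree less than $s$ and of a remainder bounded by $Ch^{s/2}e^{C|z|}\|f\|_{|\mu|+s,\infty}$. The polynomial does not contribute to $\partial^\mu(\tilde Q_h-Q_h)f(x)$. Hence
\[
\|\tilde Q_hf\|_{k,\infty}\le Ce^{C|\xi|}\|f\|_{k,\infty},\qquad
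\|(\tilde Q_h-Q_h)f\|_{k,\infty}\le Ce^{C|\xi|}h^{s/2}\|f\|_{k+s,\infty}.
\]
Take independent copies and set $\tilde D_h=\tilde Q_{h/2}\tilde Q_{h/2}'-\tilde Q_h''$. Its mean is $D_h$, and
\[
\tilde D_h-D_h=(\tilde Q_{h/2}-Q_{h/2})\tilde Q_{h/2}'+Q_{h/2}(\tilde Q_{h/2}'-Q_{h/2})-(\tilde Q_h''-Q_h).
\]
Since $s/2\ge1+\alpha$, the two bounds above and \eqref{D} give \eqref{pathwise}.
\end{proof}

In this construction $R$ grows with the dimension of the noise. For the Euler scheme, eight points suffice in every dimension.

\begin{lemma}\label{signs}
In Example~\ref{euler}, let $\Theta_\delta(w,x)=x+v(x)\delta+\sigma(x)w$. Let $\xi_1,\xi_2$ be independent standard Gaussian vectors, and put $w_i=\sqrt{h/2}\,\xi_i$. The conclusions of Lemma~\ref{local} hold, with $R=8$, for
\begin{multline*}
\tilde D_hf(x)=\frac14\sum_{e_1,e_2=\pm1}\Big[f\big(\Theta_{h/2}(e_2w_2,\Theta_{h/2}(e_1w_1,x))\big)\\
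-f\big(\Theta_h(e_1w_1+e_2w_2,x)\big)\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Each bracket has mean $D_hf(x)$, by symmetry of the Gaussian law. Fix $\xi_1,\xi_2$, substitute $h=2t^2$ and $w_i=t\xi_i$, and call the result $\psi(t,x)$. This is a smooth function of $(t,x)$. It is even in $t$, because changing the sign of $t$ permutes the four brackets.

Both arguments of $f$ in a bracket are $x+O(t)$. With $x'=\Theta_{t^2}(te_1\xi_1,x)$, their difference is
\[
\big(\sigma(x')-\sigma(x)\big)te_2\xi_2+\big(v(x')-v(x)\big)t^2=e_1e_2\,t^2\,U(x)+O(t^3),
\]
where $U(x)$ does not depend on the signs. The bracket is therefore $e_1e_2t^2\,\nabla f(x)\cdot U(x)+O(t^3)$. Summing over the signs gives $\psi(t,x)=O(t^3)$. Since $\psi$ is even, $\partial_t^j\psi(0,x)=0$ for $j\le3$ and all $x$. Taylor's formula and the chain rule now yield, for $2t^2\le T$,
\[
|\partial_x^\mu\psi(t,x)|\le t^4\sup_{|t'|\le|t|}|\partial_t^4\partial_x^\mu\psi(t',x)|\le Ct^4(1+|\xi_1|+|\xi_2|)^C\|f\|_{|\mu|+4,\infty}.
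\]
This is \eqref{pathwise} with $\alpha=1$ and $\bar\beta=4$.
\end{proof}

\subsection{Estimates of the moments and of the cost}

Draw the cells $I_1,\dots,I_m$ as in Section~\ref{secexact}. Write each operator in \eqref{Y} as a product of factors $Q_\delta$ and $D_h$. Replace every $Q_\delta$ by the random operator
\[
g\longmapsto g\big(\cdot+G_\delta(\zeta,\sqrt\delta\,\xi,\cdot)\big),
\]
and every $D_h$ by $\tilde D_h$, using independent noises for different factors. Apply the result to $f$ and evaluate it at $x$. This defines a real random variable $Y$. Its first term is $f(X_T^n(x))$, where $X^n$ is the scheme on the uniform grid with $n$ steps.

To compute a term of $Y$, one runs the scheme forward from $x$. At each selected cell, every current point branches into $R$ weighted points. All the branches use the same noise at each step. We define the cost $\mathcal C$ as the number of evaluations of the maps $G_\delta$. Then
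\begin{equation}\label{cost}
\mathcal C\le(m+1)R^m\cN.
\end{equation}

\begin{theorem}\label{MC}
Consider a smooth scheme satisfying \eqref{H1} and \eqref{H2}. Let $p>1$, $\theta(p-1)<\alpha p$ and $0<q<\theta m$. For all $n\ge1$, $f\in C_b^\infty(\R^d)$ and $x\in\R^d$,
\[
\E[Y]=P_Tf(x),\qquad\|Y-f(X_T^n(x))\|_{L^p}\le Cn^{-\alpha}\|f\|_{m\bar\beta,\infty},\qquad\E[\mathcal C^q]\le Cn^q.
\]
In particular, if $2\alpha m>1$ and $1/m<\theta<2\alpha$, then $Y$ is unbiased, with finite variance and finite expected cost. If $\theta=\alpha$, then $Y$ has moments of all orders and $\mathcal C$ has moments of all orders less than $\alpha m$.
\end{theorem}

\begin{proof}
Condition on the cells. Let $\Gamma$ be one of the operators $\Gamma_{S_j}$, $1\le j<m$, or $\Gamma_{S_m}^*$ with $j=m$. Let $\tilde\Gamma$ be its sampled version. It has the form
\[
\tilde\Gamma=\tilde B_0\,\tilde D^{(1)}\,\tilde B_1\cdots\tilde D^{(j)}\,\tilde B_j.
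\]
Each $\tilde B_i$ is the composition with the flow of the scheme over some consecutive steps. Each $\tilde D^{(i)}$ is a copy of $\tilde D_{|I|}$ for one cell $I\in S_j$. All these factors are independent, so $\E[\tilde\Gamma f(x)\mid I_1,\dots,I_m]=\Gamma f(x)$. Applying Lemma~\ref{transfer} to the $2j+1$ factors gives
\[
\E\big[|\tilde\Gamma f(x)|^p\,\big|\,I_1,\dots,I_m\big]^{1/p}\le C\|f\|_{j\bar\beta,\infty}\prod_{i=1}^j|I_i|^{1+\alpha}.
\]
Here $e(I)=|I|^{1+\alpha}$, so \eqref{weights} gives the $L^p$ estimate. In particular $Y$ is integrable, and $\E[Y]=\E[\cY f(x)]=P_Tf(x)$ by Theorem~\ref{exact}. The estimate of the cost follows from \eqref{cost} and the same theorem.
\end{proof}

\begin{remark}
The same proof applies to \eqref{trunc}. It gives an estimator with mean $\hat P_T^{m,n}f(x)$, a deterministic cost bound $Cn$, and the same $L^p$ estimate. This extends the bounded variance property of~\cite[Theorem~4.4]{AB} to all smooth schemes.
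\end{remark}

\begin{example}[Euler scheme]
Take $n=m=1$ and $\theta=3/2$. Draw $l\in\N$ with probability $\varpi_l=(1-2^{-3/2})2^{-3l/2}$. Put $h=T2^{-l}$ and draw $i$ uniformly in $\{0,\dots,2^l-1\}$. Run the Euler scheme with step $h/2$ up to time $ih$. Cross the interval $[ih,(i+1)h]$ in the eight ways of Lemma~\ref{signs}. Continue the eight paths up to $T$ with step $h$ and common increments. Let $\Delta$ be the sum of the eight final values of $f$, with their weights $\pm1/4$. Then
\[
Y=f\big(x+v(x)T+\sigma(x)W_T\big)+2^l\Delta/\varpi_l
\]
has mean $P_Tf(x)$, variance at most $C\|f\|_{4,\infty}^2$ and finite expected cost. Averaging $O(\varepsilon^{-2})$ independent copies gives a root mean square error $\varepsilon$. No derivative of the coefficients is evaluated.
\end{example}

\subsection{The role of the noise}

Lemma~\ref{local} evaluates the scheme at chosen values of its noise. We close by showing that independent samples from the kernels $Q_h(x,\cdot)$ would not be enough. Let $W$ be a real Brownian motion. For $a\in[0,1]$, put
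\[
P_t^af(x)=\E f(x+at+W_t),\qquad Q_h^af(x)=\E f\big(x+ah\ind_{\{h^\alpha\le a\}}+W_h\big).
\]
These are smooth schemes. They satisfy \eqref{H1} with $\beta=1$, and \eqref{H2}, uniformly in $a$.

Consider an algorithm that does not know $a$. It requests fresh samples from $Q_{h_i}^a(x_i,\cdot)$, choosing $(h_i,x_i)$ from the previous answers and its own randomness. It stops almost surely, after $\mathcal C$ requests, and returns $Y$. We write $\E_a$ for the expectation when the parameter is $a$.

\begin{proposition}
Let $f=\sin$. No such algorithm satisfies $\E_a[Y]=P_T^af(0)$ for all $a$, $\sup_a\E_a[Y^2]<\infty$ and $\E_0[\mathcal C]<\infty$.
\end{proposition}

\begin{proof}
Suppose that one does. Let $\Px_a$ be the law of its whole history. The answers are conditionally Gaussian, so the chain rule for relative entropy gives
\[
\mathrm{KL}(\Px_0\,|\,\Px_a)=\frac12\,\E_0\sum_{i\le\mathcal C}a^2h_i\ind_{\{h_i^\alpha\le a\}}\le\frac12\,a^{2+1/\alpha}\,\E_0[\mathcal C].
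\]
The squared Hellinger distance $\int(\sqrt{d\Px_0}-\sqrt{d\Px_a})^2$ is at most this entropy. By the Cauchy--Schwarz inequality,
\[
|\E_aY-\E_0Y|^2\le2\big(\E_a[Y^2]+\E_0[Y^2]\big)\,\mathrm{KL}(\Px_0\,|\,\Px_a)=o(a^2)\qquad(a\to0).
\]
This contradicts $\E_aY-\E_0Y=e^{-T/2}\sin(aT)$.
\end{proof}

\appendix

\section{Technical results on random flows}

Consider a smooth scheme and steps $\delta_1,\dots,\delta_N\in\cH$ with $\sum\delta_i\le T$. With independent copies $(\zeta_i,\xi_i)$ of the noise, put
\[
g_i(x)=G_{\delta_i}(\zeta_i,\sqrt{\delta_i}\,\xi_i,x),\qquad X_0(x)=x,\qquad X_i=X_{i-1}+g_i(X_{i-1}).
\]
The first lemma is standard. We include its proof because we need uniformity over all grids.

\begin{lemma}\label{flow}
For $|\mu|\ge1$ and $p<\infty$, we have $\sup_x\|\partial^\mu X_N(x)\|_{L^p}\le C$, with $C$ independent of the steps.
\end{lemma}

\begin{proof}
We may assume $p\ge2$. Expand $\partial_x^{\mu'}G_{\delta_i}$ to first order in $w$, and use that $\xi_i$ is centered and independent of $\zeta_i$. This gives, uniformly in $x$,
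\begin{equation}\label{incr}
|\E\,\partial^{\mu'}g_i(x)|\le C\delta_i,\qquad\|\partial^{\mu'}g_i(x)\|_{L^p}\le C\sqrt{\delta_i}.
\end{equation}
We argue by induction on $|\mu|$, for all $p$ at once. Let $V_i=\partial^\mu X_i(x)$. By the chain rule,
\[
V_i-V_{i-1}=\sum_{1\le|\mu'|\le|\mu|}(\partial^{\mu'}g_i)(X_{i-1})\,U_{\mu',i-1}.
\]
If $|\mu'|=1$, then $U_{\mu',i-1}$ is a coordinate of $V_{i-1}$. Otherwise it is a polynomial in the derivatives of $X_{i-1}$ of orders $1,\dots,|\mu|-1$. In both cases $\|U_{\mu',i-1}\|_{L^p}\le C(1+\|V_{i-1}\|_{L^p})$.

Since $g_i$ is independent of the past, \eqref{incr} bounds the $L^p$ norm of $V_i-V_{i-1}$ by $C\sqrt{\delta_i}\,(1+\|V_{i-1}\|_{L^p})$. It bounds the $L^p$ norm of its conditional mean by $C\delta_i(1+\|V_{i-1}\|_{L^p})$. Apply the Burkholder and Minkowski inequalities to the martingale part, and the Cauchy--Schwarz inequality to the sum of the conditional means. We obtain
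\[
\|V_j\|_{L^p}^2\le C+C\sum_{i\le j}\delta_i\big(1+\|V_{i-1}\|_{L^p}^2\big).
\]
The discrete Gronwall lemma concludes the proof.
\end{proof}

Call a random function $g\in C_b^\infty(\R^d)$ \emph{regular} if each $\|g\|_{k,\infty}$ has moments of all orders. If $g$ is regular, so are $g\circ X_N$ and $\tilde D_hg$. Regularity justifies the differentiations under the expectation below, and the use of Fubini's theorem in the proof of Theorem~\ref{MC}. Put
\[
[g]_{k,p}=\sum_{|\mu|\le k}\sup_x\|\partial^\mu g(x)\|_{L^p}.
\]

\begin{lemma}\label{transfer}
Let $g$ be regular, $k\in\N$ and $1<p<\infty$.
\begin{enumerate}
\item If $g$ is independent of $X_N$, then $[g\circ X_N]_{k,p}\le C[g]_{k,p}$, with $C$ independent of the steps. In particular, the scheme is uniformly stable.
\item If $g$ is independent of an operator $\tilde D_h$ as in Lemma~\ref{local}, then
\[
[\tilde D_hg]_{k,p}\le Ch^{1+\alpha}[g]_{k+\bar\beta,p}.
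\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $|\mu|\le k$, the derivative $\partial^\mu(g\circ X_N)(x)$ is a finite sum of terms $(\partial^{\mu'}g)(X_N(x))\,U$. Here $|\mu'|\le k$, and $U$ is a polynomial in the derivatives of $X_N$ of positive order. Conditioning on $X_N$ bounds the $L^p$ norm of such a term by $[g]_{k,p}\|U\|_{L^p}$. Lemma~\ref{flow} bounds $\|U\|_{L^p}$. For deterministic $f$ we have $Q_{\delta_1}\cdots Q_{\delta_N}f=\E[f\circ X_N]$, which gives uniform stability.

2. Fix the realization of $\tilde D_h$, and let $\E'$ be the expectation with respect to $g$. Let $\eta$ be a function of $g$ with $\E'|\eta|^{p/(p-1)}\le1$. The deterministic function $g_\eta=\E'[\eta g]$ belongs to $C_b^\infty(\R^d)$. By H\"older's inequality, $\|g_\eta\|_{k+\bar\beta,\infty}\le[g]_{k+\bar\beta,p}$. Since $\tilde D_h$ is a finite sum of compositions, \eqref{pathwise} gives, for $|\mu|\le k$,
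\[
\big|\E'[\eta\,\partial^\mu\tilde D_hg(x)]\big|=|\partial^\mu\tilde D_hg_\eta(x)|\le\Xi_kh^{1+\alpha}[g]_{k+\bar\beta,p}.
\]
Taking the supremum over $\eta$, we get
\[
\big(\E'|\partial^\mu\tilde D_hg(x)|^p\big)^{1/p}\le\Xi_kh^{1+\alpha}[g]_{k+\bar\beta,p}.
\]
It remains to integrate the $p$-th power with respect to $\tilde D_h$.
\end{proof}

\end{document}
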